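# A short proof of the lifespan and blowup theorem for a class of 2-D nonlinear wave equations with small initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Ding, Witt and Yin on the lifespan and the gradient blowup of small solutions of $\partial_t^2u-\sum_{i=1}^2\partial_i(a_i(u)\partial_iu)=0$. Near the light cone we make the explicit substitution that solves Burgers' equation. The new unknown, its gradient and one auxiliary function satisfy a system of wave equations, for which a single energy inequality holds uniformly up to the blowup time, without loss of derivatives. No eikonal function, approximate solution or Nash–Moser iteration is used. The lifespan asymptotics and the blowup rate are obtained without a nondegeneracy assumption.

## §1. Introduction and main result

We consider the problem
$$
P(u)\equiv\partial_t^2u-\sum_{i=1}^2\partial_i\big(a_i(u)\partial_iu\big)=0,\qquad (u,\partial_tu)|_{t=0}=(\varepsilon u_0,\varepsilon u_1).\tag{1.1}
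$$
Here the $a_i$ are smooth, $a_i(0)=1$, and the numbers $c_i=a_i'(0)$ are not both zero. The data $u_0,u_1\in C_0^\infty(\mathbb R^2)$ are supported in $B(0,M)$ and do not both vanish identically. The choice $a_i=e^u$ gives the pressure-gradient model of gas dynamics. The theorems of Ding, Witt and Yin [4] are stated for $a_i=1+c_iu$.

Write $x=r\omega$ with $\omega=(\cos\theta,\sin\theta)$, and put
$$
\sigma=r-t,\qquad \tau=\varepsilon\sqrt t,\qquad c(\theta)=c_1\cos^2\theta+c_2\sin^2\theta .
$$
With $R$ denoting the Radon transform, the radiation field of the data is
$$
F_0(\sigma,\theta)=\frac1{2^{3/2}\pi}\int_\sigma^\infty\frac{R(s,\omega;u_1)-\partial_sR(s,\omega;u_0)}{\sqrt{s-\sigma}}\,ds .
$$
It is not identically zero [7, Theorem 6.2.2], and it tends to zero as $|\sigma|\to\infty$. By (1.6) below, the function $\kappa=c\,\partial_\sigma F_0$ therefore attains a negative minimum. Set $\tau_0=-1/\min\kappa$. The nondegeneracy condition of [4] is
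$$
\kappa\text{ attains its minimum at a single point }(\sigma^0,\theta^0),\text{ where its Hessian is positive definite.}\tag{1.2}
$$
Let $T_\varepsilon$ be the lifespan of the smooth solution of (1.1), and let $\tau_\varepsilon=\varepsilon\sqrt{T_\varepsilon}$.

**Theorem 1.1.** *There are constants $C$ and $t_0$ such that the following holds for small $\varepsilon>0$.*

1. *$T_\varepsilon$ is finite, and $\lim_{\varepsilon\to0}\varepsilon\sqrt{T_\varepsilon}=\tau_0$.*
2. *One has $|u|\le C\varepsilon$ on $[0,T_\varepsilon)\times\mathbb R^2$. For $t_0\le t<T_\varepsilon$,*
$$
\frac1C\,\frac{\sqrt{T_\varepsilon/t}}{T_\varepsilon-t}\le\|\partial_tu(t,\cdot)\|_{L^\infty}\le\|\nabla_{t,x}u(t,\cdot)\|_{L^\infty}\le C\,\frac{\sqrt{T_\varepsilon/t}}{T_\varepsilon-t}.\tag{1.3}
$$
3. *If (1.2) holds, there is a point $M_\varepsilon=(T_\varepsilon,x_\varepsilon)$ such that*
$$
u\in C([0,T_\varepsilon]\times\mathbb R^2)\cap C^2\big(([0,T_\varepsilon]\times\mathbb R^2)\setminus\{M_\varepsilon\}\big).
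$$

*Remark 1.1.* This contains [4, Theorem 1.1], where (1.2) is assumed throughout and the rate is written as $(T_\varepsilon-t)^{-1}$. With constants independent of $\varepsilon$, that rate must be read on a range $t\ge\vartheta T_\varepsilon$ with $\vartheta>0$ fixed, as in [1]. Indeed, at $t=0$ the gradient has size $\varepsilon$, while $1/T_\varepsilon$ has size $\varepsilon^2$. Estimate (1.3) gives the rate of [4] on every such range, and the correct rate at earlier times.

The proof also gives the description of the singularity.

**Theorem 1.2.** *Assume (1.2). Fix $0<\tau_1<\tau_0$, an integer $n\ge3$, and a large $A$. For small $\varepsilon$ there are a function $v\in C^n(\Omega)$ on*
$$
\Omega=\{(s,\theta,\tau):-4A\le s\le M,\ \theta\in\mathbb S^1,\ \tau_1\le\tau\le\tau_\varepsilon\}
$$
*and a point $m_\varepsilon=(s_\varepsilon,\theta_\varepsilon,\tau_\varepsilon)\to(\sigma^0,\theta^0,\tau_0)$ with the following properties. The function $\phi=s+\tau c(\theta)v$ satisfies*
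$$
\begin{gathered}
\partial_s\phi\ge0,\qquad \partial_s\phi=0\ \text{ exactly at }m_\varepsilon,\\
\partial^2_{\tau s}\phi(m_\varepsilon)<0,\qquad\nabla_{s,\theta}\partial_s\phi(m_\varepsilon)=0,\qquad\nabla^2_{s,\theta}\partial_s\phi(m_\varepsilon)>0 .
\end{gathered}\tag{H}
$$
*Moreover $\partial_sv(m_\varepsilon)\ne0$, and*
$$
u=\varepsilon r^{-1/2}v(s,\theta,\tau)\quad\text{at}\quad r-t=\phi(s,\theta,\tau).\tag{1.4}
$$

*Remark 1.2.* Formula (1.15) of [4] reads $v(m_\varepsilon)\neq0$. The condition that forces blowup is $\partial_sv(m_\varepsilon)\ne0$, and it is the one invoked at the end of [4, §3]. In our construction $v(m_\varepsilon)\to F_0(\sigma^0,\theta^0)$.

The rotationally symmetric case was treated in [10]. The proof in [4] follows Alinhac [1, 2]. It constructs a singular change of variables together with the solution, by Nash–Moser iteration for a third-order equation with a free boundary, and it takes the tame estimates from his work. Christodoulou [3] and Speck [14] prove shock formation in three dimensions without a condition like (1.2). They use an eikonal function and a hierarchy of energies that degenerate at top order; see [5, 9] for recent work in this framework. Shkoller and Vicol [13] obtain uniform Sobolev estimates for the Euler equations in coordinates adapted to the acoustic characteristics.

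Let us describe our argument. Write $u=\varepsilon r^{-1/2}G$ and take $s=\sigma-\tau c(\theta)G$ as a new coordinate. This coordinate is an explicit function of the solution, so there is nothing to construct and no regularity is lost. The transformed equation contains one quotient with denominator $\mu=\partial_s\phi$. We treat this quotient as a new unknown $w$. The main observation (Lemma 2.3) is that $(v,\nabla v,w)$ solves a closed system of wave equations in which no negative power of $\mu$ occurs. The angular part of the wave operator degenerates with $\mu$, but its coefficient decreases strictly in time. This produces a spacetime integral that controls the angular derivative, and an ordinary continuity argument closes the estimates.

Several ingredients are borrowed. Substitutions of this kind go back at least to Whitham [15]. The closest precedent is the work of Grava, Klein and Eggers [6], which was inspired by [12]. They apply the same substitution to the dispersionless Kadomtsev–Petviashvili equation, derive the analogue of Lemma 2.2, and observe numerically that the new unknown remains smooth at the breaking time. The use of the monotonicity of $\mu$ in energy estimates comes from [1, 3]. Inside the light cone we use Klainerman's vector fields [8] and a Hardy inequality of Lindblad [11]. We have not seen Lemma 2.3, or the resulting proof, elsewhere.

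In §2 we estimate the solution near the light cone and obtain the upper bound on $T_\varepsilon$. In §3 we estimate it in the interior and obtain the lower bound. Theorems 1.2 and 1.1 are then proved in §4 and §5.

**Notation and standard facts.** We write $\Box=\partial_t^2-\Delta$ and $\partial=(\partial_t,\partial_1,\partial_2)$. The letter $Z$ denotes any of the fields
$$
\partial_t,\quad\partial_i,\quad t\partial_t+x\cdot\nabla_x,\quad x_i\partial_t+t\partial_i,\quad x_1\partial_2-x_2\partial_1 .
$$
Let $u_L$ solve $\Box u_L=0$ with data $(u_0,u_1)$. Besides the usual energy inequality and Sobolev embedding, we use the following facts from [7, Chapter 6].

**(S1)** *Local theory.* The solution $u$ vanishes for $r\ge t+M$. If $T_\varepsilon<\infty$ and $|a_i(u)-1|\le\frac14$ for $t<T_\varepsilon$, then $u$ and its derivatives of order at most two cannot all be bounded. For fixed $T$, one has $T_\varepsilon>T$ for small $\varepsilon$, and $u/\varepsilon\to u_L$ in $C^\infty([0,T]\times\mathbb R^2)$.

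**(S2)** *Radiation field* [7, Theorem 6.2.1]. For bounded $\sigma$ and large $t$,
$$
r^{1/2}u_L=F_0(\sigma,\theta)+t^{-1}F_1(\sigma,\theta,t^{-1}),\tag{1.5}
$$
where $F_1$ is smooth up to $t^{-1}=0$. Moreover $F_0=0$ for $\sigma\ge M$, and
$$
|\partial_\sigma^j\partial_\theta^lF_0|\le C_{jl}(1+|\sigma|)^{-1/2-j}.\tag{1.6}
$$

**(S3)** *Vector fields.* The commutator $[\Box,Z]$ is a constant multiple of $\Box$, and $[Z,\partial]$ is a constant combination of the $\partial$. One has $|t-r||\partial f|\le C\sum|Zf|$ and
$$
(1+t)^{1/2}(1+|t-r|)^{1/2}|f(t,x)|\le C\sum_{|\alpha|\le2}\|Z^\alpha f(t,\cdot)\|_{L^2}.
$$

## §2. Upper bound on the lifespan $T_\varepsilon$

Write $u=\varepsilon r^{-1/2}G(\sigma,\theta,t)$ and put
$$
h=1/t,\qquad\lambda=\log t,\qquad D=t\partial_t=\partial_\lambda,\qquad b=\tau c(\theta).
$$
Then $Dh=-h$ and $Db=b/2$. Taking $s=\sigma-bG$ as a coordinate means finding $v(s,\theta,t)$ with
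$$
G(\phi,\theta,t)=v,\qquad\phi=s+bv,\qquad\mu\equiv\partial_s\phi=1+bv_s>0 .\tag{2.1}
$$
In that case $1/\mu=1-bG_\sigma$. We write $\nabla=(\partial_s,\partial_\theta,D)$, and the indices $j,l$ range over $\{s,\theta,\lambda\}$. Let $\bar\tau=\tau_0+1$ and $T^*=\min(T_\varepsilon,\bar\tau^2/\varepsilon^2)$.

**Proposition 2.1.** *Let $A\ge1$ and $n\ge4$. There are constants $C$ and $t_*$ such that, for every $t_0\ge t_*$ and all $\varepsilon\le\varepsilon_0(A,n,t_0)$, the following holds. On $\{s\ge-4A,\ t_0\le t<T^*\}$ there is a smooth $v$ which satisfies (2.1), vanishes for $s\ge M$, and obeys*
$$
|\nabla^\gamma Dv|\le Ch,\qquad|\nabla^\gamma(v-F_0(s,\theta))|\le C/t_0,\qquad|\gamma|\le n.\tag{2.2}
$$

We first derive the equations for $v$. The letter $k$ stands for a smooth function of $(h,\tau,\sigma,\theta,G)$, hence also of $(h,\tau,s,\theta,v)$. The symbol $\mathcal R(\cdots)$ stands for a smooth function of $(h,\tau,s,\theta)$ and of the listed arguments, which vanishes when the listed arguments vanish. These functions may change from one occurrence to the next, but they do not depend on $\varepsilon$ or on the solution. They are defined for small $h\geq0$ when their other arguments are bounded.

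**Lemma 2.2.** *There are functions $q,q'$ of type $\mathcal R(v,\nabla v)$, and $\zeta=1+hk$, such that wherever (2.1) holds,*
$$
2Dv=h(\mu w+q),\tag{2.3}
$$
$$
w_s=Nv-Dv-\tfrac14v+hq',\qquad N=D^2-\zeta\partial_\theta^2 .\tag{2.4}
$$
*Here (2.3) is the definition of $w$.*

*Proof.* Hats will denote derivatives at fixed $\sigma$. Let $\rho=t/r=(1+h\sigma)^{-1}$, so that $u=h\tau\rho^{1/2}G$. Then
$$
t\varepsilon^{-1}r^{1/2}\Box u=-2\partial_\sigma\hat DG+h(\hat D^2-\hat D)G-h\rho^2(\hat\partial_\theta^2+\tfrac14)G.\tag{2.5}
$$
We have $P(u)=\Box u-\sum\partial_i^2\Theta_i(u)$, where $\Theta_i(u)=\int_0^u(a_i-1)$. Also
$$
t\varepsilon^{-1}r^{1/2}\Theta_i(u)=\tfrac12\tau c_iG^2+hkG,\qquad
r^{1/2}\partial_i\,r^{-1/2}=\omega_i\partial_\sigma+h\rho\big(\omega_i'\hat\partial_\theta-\tfrac12\omega_i\big).
$$
Square the last operator and move $\partial_\sigma$ to the left, using $\partial_\sigma\rho=-h\rho^2$. Since $\rho^2=1+hk$, the equation $P(u)=0$ becomes
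$$
\partial_\sigma\big(2\hat DG+bGG_\sigma+h\ell_1\big)=h\big(\hat D^2-\hat D-\hat\partial_\theta^2-\tfrac14\big)G+h^2\ell_2,\tag{2.6}
$$
with
$$
\ell_1=kG_\sigma+k\hat\partial_\theta G+kG,\qquad\ell_2=\hat\partial_\theta(k\hat\partial_\theta G+kG)+kG .
$$

For any function $f$ and $j\in\{\theta,\lambda\}$, the chain rule gives
$$
\mu\,\partial_\sigma f=\partial_sf,\qquad\mu\,\hat\partial_jf=\mu f_j-\phi_jf_s=\partial_j(\mu f)-\partial_s(\phi_jf).
$$
In particular,
$$
\mu G=v+\partial_s(\tfrac12bv^2),\qquad\mu G_\sigma=v_s,\qquad\mu\,\hat\partial_jG=v_j-b_jvv_s=v_j-\partial_s(\tfrac12b_jv^2).\tag{2.7}
$$
Hence $\mu(2\hat DG+bGG_\sigma)=2Dv$ and $\mu\ell_1=\mathcal R(v,\nabla v)$.

Write $\simeq$ for equality modulo terms $\partial_s(\mathcal R(v,\nabla v)/\mu)$. These include the terms $\partial_s\mathcal R(v,\nabla v)$. By (2.7),
$$
\mu G\simeq v,\qquad\mu\,\hat\partial_jG\simeq v_j,\qquad\mu\,\hat\partial_j^2G\simeq\partial_j(\mu\,\hat\partial_jG)\simeq v_{jj}.
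$$
Since $\partial_\theta(kv_s)=\partial_s(kv_\theta)+\mathcal R(v,\nabla v)$, we also have
$$
\mu\ell_2\simeq\partial_\theta(kv_\theta+kv_s+kv)+\mathcal R(v,\nabla v)\simeq kv_{\theta\theta}+\mathcal R(v,\nabla v).
$$
Multiply (2.6) by $\mu$ and move the terms discarded by $\simeq$ to the left. The result is
$$
\partial_s\Big(\frac{2Dv-hq}{\mu}\Big)=h\big(Nv-Dv-\tfrac14v+hq'\big),
$$
which is the assertion. ∎

Regard $\mu w+q$ as a function of $U=(v,\nabla v,w)$, and define
$$
L=\sum_jL^j\partial_j=D-\frac h2\sum_j\frac{\partial(\mu w+q)}{\partial v_j}\,\partial_j,\qquad
\mathcal L=h\mu N-2L\partial_s=\sum_{j,l}g^{jl}\partial_j\partial_l ,
$$
with $g^{jl}$ symmetric. Each $L^j$ and each $g^{jl}$ is a constant plus $h$ times a smooth function of $(h,\tau,s,\theta,U)$.

**Lemma 2.3.** *One has $\mathcal LU=h\mathcal R(U,\nabla U)$.*

*Proof.* Differentiating (2.3) once and twice gives
$$
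2Lv_j=h\mu w_j+h\mathcal R(U),\qquad2Lv_{jl}=h\mu w_{jl}+h\mathcal R(U,\nabla U).\tag{2.8}
$$
The first identity with $j=s$, together with (2.4), yields
$$
\mathcal Lv=h\mu(Nv-w_s)+h\mathcal R(U)=h\mathcal R(U).
$$
Differentiating this gives $\mathcal Lv_j=h\mathcal R(U,\nabla U)$, because $\nabla^2v$ is part of $\nabla U$.

Now apply $2L$ to (2.4). The second identity in (2.8) and $\zeta=1+hk$ give
$$
2L(Nv)=h\mu Nw+h\mathcal R(U,\nabla U).
$$
The terms $LDv$, $Lv$ and $L(hq')$ are of type $h\mathcal R(U,\nabla U)$, by (2.8) and (2.3). Thus $\mathcal Lw=h\mathcal R(U,\nabla U)$. ∎

*Proof of Proposition 2.1.* We work on the slowly shrinking domains
$$
\Omega_T=\{t_0\le t\le T,\ \ -4A-t^{-1/2}\le s\le M,\ \ \theta\in\mathbb S^1\},\qquad T<T^*,
$$
with the measure $ds\,d\theta\,d\lambda$. Their time slices are denoted by $S_t$. Since $v=0$ for $s\ge M$, the function $U$ vanishes to infinite order at $s=M$. The proof has four parts.

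**(A) The data and the bootstrap assumption.** Fix a large $t_0$ and let $\varepsilon\to0$. On $t_0\le t\le t_0+1$ we have $b\to0$. By (S1), $v$ exists there, and $\mu\to1$ and $v\to r^{1/2}u_L$ in $C^\infty$. By (1.5), the function $tD(r^{1/2}u_L)$ and its derivatives are bounded independently of $t_0$. The same then holds for the limit of $w=(2tDv-q)/\mu$. So there is a constant $B_0$, independent of $t_0$, such that for $\varepsilon\le\varepsilon_0(t_0)$,
$$
|\nabla^\gamma U|\le B_0,\qquad|\nabla^\gamma(v-F_0)|\le B_0/t_0\qquad\text{on }S_{t_0},\quad|\gamma|\le n+3.\tag{2.9}
$$

Let $B\ge2B_0$ be a constant to be chosen. Suppose that $v$ is smooth and satisfies (2.1) on $\Omega_T$, and that
$$
|\nabla^\gamma U|\le B\quad\text{on }\Omega_T,\qquad|\gamma|\le n.\tag{2.10}
$$
This holds for $T$ close to $t_0$. Below, $C_B$ and the constants in $O(\cdot)$ may depend on $B$, and $t_0$ is taken large depending on $B$. The constants $C_1,C_2,C_3$ depend on none of $B,t_0,T,\varepsilon$.

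By (2.3), $|\nabla^\gamma Dv|\le C_Bh$ for $|\gamma|\le n$. Integrating in $\lambda$ and using (2.9), we obtain (2.2) on $\Omega_T$ with $C=C_B$. Consequently
$$
0<\mu\le K,\qquad|\mu_s|\le K,\qquad D\mu=\tfrac12(\mu-1)+O(h),\tag{2.11}
$$
where $K=2+\bar\tau\sup(|\kappa|+|\partial_\sigma\kappa|)$ is independent of $B$. Put $\delta=1/(8K)$.

**(B) The energy inequality.** We claim that every smooth $f$ which vanishes to infinite order at $s=M$ satisfies
$$
\int_{S_T}f_s^2+\int_{\Omega_T}h|\nabla f|^2\le C_1\Big(\int_{S_{t_0}}|\nabla f|^2+\int_{\Omega_T}h^{-1/2}|\mathcal Lf|^2\Big).\tag{2.12}
$$
We use the multiplier $Y=L-\delta\partial_s$. Set $p=Lf$ and $I=(Df)^2-\zeta f_\theta^2$. Then $Df=p+O(h)|\nabla f|$, and
$$
g(f)\equiv\sum g^{jl}f_jf_l=h\mu I-2pf_s .
$$
Consider the current $Q^j=2\sum_lg^{jl}f_l\,Yf-Y^jg(f)$. Direct substitution gives
$$
\begin{aligned}
Q^\lambda&=2\delta L^\lambda f_s^2+h\mu\,(2Df\,Yf-L^\lambda I),\\
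Q^s&=-2p^2+2\delta L^sf_s^2+(\delta-L^s)h\mu I .
\end{aligned}
$$
Here $L^\lambda=1+O(h)$ and $L^s=O(h)$. For small $h$ we have $I\le3p^2+f_s^2$ and
$$
2Df\,Yf-L^\lambda I=p^2+f_\theta^2-2\delta pf_s+O(h)|\nabla f|^2\ge-f_s^2 .
$$
Since $0<\mu\le K$, it follows that
$$
\delta f_s^2\le Q^\lambda\le|\nabla f|^2,\qquad Q^s\le-p^2+O(h)f_s^2 .\tag{2.13}
$$

With summation over repeated indices, the divergence of $Q$ is
$$
\partial_jQ^j=2\mathcal Lf\,Yf+2(\partial_jg^{jl})f_l\,Yf+2g^{jl}f_l(\partial_jY^{j'})f_{j'}-(\partial_jY^j)g(f)-(Yg^{jl})f_jf_l .
$$
The first derivatives of $g^{jl}$ and $Y^j$ are $O(h)$. Let $\nu=|p|+|f_s|+h|f_\theta|$. Then $Yf$, $Df$ and $g^{jl}f_l$ are $O(\nu)$, and $g(f)=O(\nu|\nabla f|)$. Therefore
$$
\partial_jQ^j=2\mathcal Lf\,Yf+Y(h\mu\zeta)f_\theta^2+O(h)\,\nu|\nabla f| .\tag{2.14}
$$
The middle term has a good sign, however small $\mu$ is. Indeed, by (2.11),
$$
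Y(h\mu\zeta)=h(D\mu-\mu-\delta\mu_s)+O(h^2)=-h\Big(\frac{1+\mu}2+\delta\mu_s\Big)+O(h^2)\le-\frac h4 .\tag{2.15}
$$

Let $\psi=s+4A+h^{1/2}$. This function is bounded and nonnegative on $\Omega_T$, and it vanishes on the inner boundary. By (2.13),
$$
Q^j\psi_j=Q^s-\tfrac12h^{1/2}Q^\lambda\le-p^2-\tfrac\delta4h^{1/2}f_s^2 .\tag{2.16}
$$
Put $\mathcal E=p^2+h^{1/2}f_s^2+hf_\theta^2$. For small $h$,
$$
h|\nabla f|^2\le2\mathcal E,\qquad|Yf|\le\nu\le3h^{-1/4}\mathcal E^{1/2}.
$$
Combining (2.14)–(2.16), we find
$$
e^{-\psi}\partial_j(e^\psi Q^j)\le-\tfrac\delta4\mathcal E+O(h^{1/4})\mathcal E+6h^{-1/4}\mathcal E^{1/2}|\mathcal Lf|
\le-\tfrac\delta8\mathcal E+\tfrac{144}{\delta}h^{-1/2}|\mathcal Lf|^2 .
$$
Multiply by $e^\psi$ and integrate over $\Omega_T$. The outward flux through $\{\psi=0\}$ is nonnegative by (2.16), and there is no flux through $\{s=M\}$. The bounds for $Q^\lambda$ in (2.13) now give (2.12).

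**(C) Improving the bootstrap assumption.** Let $|\alpha|\le n+2$, and apply $\nabla^\alpha$ to the equation of Lemma 2.3. Then $\mathcal L\nabla^\alpha U$ is $h$ times a sum of products of bounded functions with one or more derivatives of $U$, each of order at most $n+3$. In each product the two highest orders add up to at most $n+4\le2n$. So all factors but one are bounded by (2.10), and
$$
|\mathcal L\nabla^\alpha U|^2\le C_Bh^2\,\mathcal U,\qquad\mathcal U=\sum_{|\gamma|\le n+3}|\nabla^\gamma U|^2 .
$$
Apply (2.12) to each component of $\nabla^\alpha U$. Use (2.9) and Poincaré's inequality in $s$, which applies because $U=0$ at $s=M$. This yields
$$
\sum_{|\alpha|\le n+2}\int_{S_T}|\nabla^\alpha U|^2+\int_{\Omega_T}h\,\mathcal U\le C_2B_0^2+C_Bt_0^{-1/2}\int_{\Omega_T}h\,\mathcal U .
$$
For large $t_0$ the last term is absorbed on the left. The same estimate holds at all earlier times. The embedding $H^2(S_t)\subset L^\infty(S_t)$ then gives $|\nabla^\gamma U|\le C_3B_0$ on $\Omega_T$ for $|\gamma|\le n$, with $C_3\ge1$. We choose $B=2C_3B_0$. Thus (2.10) holds with $B/2$ in place of $B$.

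**(D) Continuation.** Let $T_1$ be the supremum of the $T$ for which the assumption in (A) holds, and suppose that $T_1<T^*$. By (2.2), the map $(s,\theta,t)\mapsto(\phi,\theta,t)$ extends continuously to $t=T_1$. The function $G$ is smooth near its image, and $1-bG_\sigma=1/\mu\ge1/K$ on the image. By the implicit function theorem, $v$ extends smoothly past $T_1$ and still satisfies (2.1). By (C), (2.10) also persists for a short time. This contradicts the definition of $T_1$, so $T_1=T^*$. ∎

*Proof of the upper bound on $T_\varepsilon$.* Take $A$ so large that $\kappa$ attains its minimum in $s>-4A$. By (2.2),
$$
\mu=1+\tau\kappa(s,\theta)+O(1/t_0).\tag{2.17}
$$
Since $\mu>0$ at a minimum point of $\kappa$, we get $\tau\le\tau_0+O(1/t_0)<\bar\tau-\frac12$ for $t_0\le t<T^*$. Hence $T^*=T_\varepsilon<\infty$. As $t_0$ is arbitrarily large,
$$
\limsup_{\varepsilon\to0}\tau_\varepsilon\le\tau_0.\tag{2.18}
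$$
∎

By the first estimate in (2.2), $v$ extends to $t=T_\varepsilon$ as a $C^n$ function. The estimates (2.2) and (2.17) remain valid there, and $\mu\ge0$.

## §3. Lower bound on the lifespan $T_\varepsilon$

From now on $n\ge6$. We choose first $A$ large, then $t_0$ large, and finally $\varepsilon$ small. Since $|bv|$ is bounded independently of $A$, the region described by Proposition 2.1 contains $\{\sigma\ge-3A\}$. It remains to control the interior.

**Lemma 3.1.** *For $t_0\le t<T_\varepsilon$ and $r\le t-2A$,*
$$
|u|\le C\varepsilon,\qquad|\partial Z^\alpha u|\le C\varepsilon t^{-1/2},\quad|\alpha|\le2 .
$$

*Proof.* In this proof $C$ is independent of $A$, $t_0$ and $\varepsilon$, while $C_A$ may depend on $A$.

**(A) Estimates in the shell $\Gamma=\{-2A\le\sigma\le-A\}$.** Use the variables $(s/A,\theta,\lambda)$ on $-4\le s/A\le-\frac12$. By (1.6) and (2.2), the $C^6$ norm of $v$ in these variables is at most $C+C_A/t_0\le C$. Thus $\sigma/A=s/A+bv/A$ differs from $s/A$ by $O(1/A)$ in $C^6$. It follows that $\mu\ge\frac12$ there. It also follows that, on $\Gamma$, the function $G$ has derivatives bounded by $C$ up to order six with respect to $A\partial_\sigma,\hat\partial_\theta,\hat D$.

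On $\Gamma$, each $Z$ is a combination of these three fields, with coefficients smooth in the bounded variables $\sigma/A$, $\theta$, $A/t$ and $1/A$. For example,
$$
x_i\partial_t+t\partial_i=\omega_i(\rho^{-1}\hat D-\sigma\partial_\sigma)+\rho\,\omega_i'\hat\partial_\theta .
$$
By (2.7), $\hat DG=Dv/\mu-\frac12bGG_\sigma$. Hence, on $\Gamma$,
$$
|Z^\alpha u|\le C\varepsilon t^{-1/2}\quad(|\alpha|\le6),\qquad|Z^\alpha\hat DG|\le C\tau+C_Ah\quad(|\alpha|\le4).\tag{3.1}
$$

**(B) Cutting off.** Let $\chi$ be a fixed smooth function of $\sigma/A$, equal to $1$ for $\sigma\le-2A$ and to $0$ for $\sigma\ge-A$. Put $y=\chi u$. The function $J=P(y)$ is supported in $\Gamma$, and by (2.5),
$$
J=-2\varepsilon r^{-1/2}h\chi_\sigma\hat DG-\sum_i\big(\partial_i^2\Theta_i(\chi u)-\chi\,\partial_i^2\Theta_i(u)\big).
$$
By (S3), each $\partial$ gains a factor $A^{-1}$ on $\Gamma$. So (3.1) gives
$$
|Z^\alpha J|\le CA^{-1}\varepsilon t^{-3/2}(\tau+C_Ah),\qquad|\alpha|\le4 .
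$$
The time slices of $\Gamma$ have area at most $2\pi At$. Therefore
$$
\sum_{|\alpha|\le4}\int_{t_0}^{T_\varepsilon}\|Z^\alpha J\|_{L^2}\,dt\le C\varepsilon\int_{t_0}^{T_\varepsilon}(\tau+C_Ah)\frac{dt}t\le C\varepsilon .\tag{3.2}
$$

Let $E(t)=\sum_{|\alpha|\le4}\|\partial Z^\alpha y(t,\cdot)\|_{L^2}$. The energies of the functions $Z^\alpha u_L$ are conserved. By (S1), $\|\partial Z^\alpha u(t_0,\cdot)\|_{L^2}\le C\varepsilon$ for $|\alpha|\le4$ and small $\varepsilon$. By (3.1), the terms in which $\partial$ falls on the cutoff have norm at most $CA^{-1}\varepsilon t_0^{-1/2}(At_0)^{1/2}$. Hence
$$
E(t_0)\le C\varepsilon.\tag{3.3}
$$

**(C) The energy estimate.** Put $d=t-r$, so that $d\ge A$ on the support of $y$, and define
$$
W_j=\sum_{|\beta|\le j}\big(|\partial Z^\beta y|+d^{-1}|Z^\beta y|\big).
$$
For $f$ supported in $r<t$, integration by parts gives
$$
\int f^2d^{-2}\,r\,dr\le2\int|f||f_r|\,d^{-1}\,r\,dr,\qquad\text{hence}\qquad\|f/d\|_{L^2}\le2\|\partial f\|_{L^2}.
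$$
Together with (S3) and an integration in $r$ from the boundary of the support, this shows that
$$
\|W_4\|_{L^2}\le CE,\qquad W_2\le C(td)^{-1/2}E .\tag{3.4}
$$
In particular $|Z^\beta y|\le CE$ for $|\beta|\le2$. Suppose that $E$ is small. Then, for $|\beta|\le4$,
$$
|Z^\beta(a_i(y)-1)|+|Z^\beta(a_i'(y)-c_i)|\le C\,d\,W_{|\beta|}.
$$

For $|\alpha|\le4$, the function $(\partial_t^2-\sum a_i(y)\partial_i^2)Z^\alpha y$ is a linear combination of terms $Z^\beta J$ with $|\beta|\le4$ and of terms of the following two kinds.

- $Z^\beta(a_i(y)-1)\,\partial^2Z^\gamma y$, with $|\beta|+|\gamma|\le4$ and $|\gamma|\le3$. By (S3), such a term is bounded by $CW_{|\beta|}W_{|\gamma|+1}\le CW_2W_4$.
- $Z^\beta(a_i'(y))\,\partial Z^\gamma y\,\partial Z^{\gamma'}y$, with $|\beta|+|\gamma|+|\gamma'|\le4$. If $|\beta|\le2$, the first factor is bounded and the term is at most $CW_2W_4$. Otherwise it is at most $C(1+dW_4)W_2^2\le CW_2W_4$, because $dW_2\le CE$.

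By (3.2)–(3.4) and the energy inequality, there is a constant $C_4$, independent of $A$, such that
$$
E(t)\le C_4\varepsilon+C_4A^{-1/2}\int_{t_0}^tE(t')^2\,\frac{dt'}{\sqrt{t'}}.
$$
As long as $E\le2C_4\varepsilon$, the last term is at most $8C_4^3\bar\tau A^{-1/2}\varepsilon$. This is less than $C_4\varepsilon/2$ for large $A$. By continuity, $E\le2C_4\varepsilon$ on $[t_0,T_\varepsilon)$. Since $y=u$ for $r\le t-2A$, the lemma follows from (3.4). ∎

*Proof of the lower bound on $T_\varepsilon$.* By (S1), Proposition 2.1 and Lemma 3.1,
$$
|u|\le C\varepsilon\quad\text{on }[0,T_\varepsilon)\times\mathbb R^2 .\tag{3.5}
$$
Suppose that $\mu>0$ everywhere on $\{t=T_\varepsilon,\ s\ge-4A\}$. Then $\mu$ has a positive lower bound for $t_0\le t\le T_\varepsilon$, so the derivatives of $u$ of order at most two are bounded in $\{\sigma\ge-3A\}$. By Lemma 3.1 they are bounded everywhere, which contradicts (S1).

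Thus $\mu$ has a zero at $t=T_\varepsilon$. At this zero, (2.17) gives $0\ge1-\tau_\varepsilon/\tau_0-O(1/t_0)$. Since $t_0$ is arbitrarily large, this and (2.18) show that
$$
\lim_{\varepsilon\to0}\tau_\varepsilon=\tau_0.\tag{3.6}
$$
∎

## §4. Proof of Theorem 1.2

We may assume $n\ge6$. For $\tau\ge\tau_1$ we have $\partial_\tau=2\tau^{-1}D$, so the function $v$ of §2 belongs to $C^n(\Omega)$. It satisfies (1.4), and $\mu>0$ for $\tau<\tau_\varepsilon$.

The function $v$ does not depend on the choice of $t_0$, since $\phi$ is the inverse of the map $\sigma\mapsto\sigma-bG$. By (2.2) and (3.6), as $\varepsilon\to0$,
$$
\mu|_{t=T_\varepsilon}\longrightarrow1+\tau_0\kappa\quad\text{in }C^2([-4A,M]\times\mathbb S^1).
$$
By (1.2), the limit is positive except at the interior point $(\sigma^0,\theta^0)$, where its Hessian is positive definite. So the zeros of $\mu|_{t=T_\varepsilon}$ tend to this point. For small $\varepsilon$ they lie in a fixed disc on which $\nabla^2_{s,\theta}\mu>0$.

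We know that $\mu\ge0$ and, from §3, that $\mu$ has a zero. By strict convexity there is exactly one zero $m_\varepsilon$, and $\nabla_{s,\theta}\mu(m_\varepsilon)=0$. By (2.11),
$$
\partial_\tau\mu(m_\varepsilon)=\tau_\varepsilon^{-1}\big(-1+O(\varepsilon^2)\big)<0 .
$$
This proves (H). Finally, $\mu(m_\varepsilon)=0$ says that $\tau_\varepsilon c(\theta_\varepsilon)\,\partial_sv(m_\varepsilon)=-1$, so $\partial_sv(m_\varepsilon)\ne0$. ∎

## §5. Proof of Theorem 1.1

Part (1) is (3.6), and the bound for $|u|$ in part (2) is (3.5). We now fix $A$ and a sufficiently large $t_0$.

**(A) The blowup rate.** By (2.2), for fixed $(s,\theta)$ and $t_0\le t<T_\varepsilon$,
$$
|v_s(t)-v_s(T_\varepsilon)|\le C\Big(\frac1t-\frac1{T_\varepsilon}\Big)\le C\varepsilon\Big(\frac1\tau-\frac1{\tau_\varepsilon}\Big).\tag{5.1}
$$
Since $\mu/\tau=1/\tau+cv_s$, it follows that
$$
\mu(t)=\frac\tau{\tau_\varepsilon}\,\mu(T_\varepsilon)+(1+O(\varepsilon))\Big(1-\frac\tau{\tau_\varepsilon}\Big).
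$$
Hence $\mu\ge\frac12(1-\tau/\tau_\varepsilon)$ everywhere. On a line of fixed $(s,\theta)$ ending at a zero of $\mu$, we have $\mu\le2(1-\tau/\tau_\varepsilon)$. On that line (5.1) also gives $cv_s=-1/\tau_\varepsilon+O(h)$, so $|v_s|\ge1/C$.

By (2.7) and (2.2),
$$
|\partial u|\le\frac{C\varepsilon t^{-1/2}}\mu,\qquad
\partial_tu=\varepsilon r^{-1/2}(h\hat DG-G_\sigma)=-\varepsilon r^{-1/2}\,\frac{v_s+O(h)}\mu .
$$
In the interior, $|\partial u|\le C\varepsilon t^{-1/2}$ by Lemma 3.1. Thus $\|\partial_tu\|_{L^\infty}$ and $\|\partial u\|_{L^\infty}$ are both comparable to
$$
\frac{\varepsilon t^{-1/2}}{1-\tau/\tau_\varepsilon}=\tau_\varepsilon\,\frac{1+\sqrt{T_\varepsilon/t}}{T_\varepsilon-t}.
$$
This proves (1.3).

**(B) Regularity at the blowup time.** Assume (1.2). By §4, $\mu$ vanishes only at $m_\varepsilon$. So $\phi$ is strictly increasing in $s$ for every $t\le T_\varepsilon$. The map $\Phi(s,\theta,t)=(\phi,\theta,t)$ is therefore continuous and injective on the compact set $[-4A,M+1]\times\mathbb S^1\times[t_0,T_\varepsilon]$, and hence is a homeomorphism onto its image.

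It follows that $G=v\circ\Phi^{-1}$ is continuous up to $t=T_\varepsilon$. By the inverse function theorem, $G$ is of class $C^n$ away from $\Phi(m_\varepsilon)$. In the region $r\le t-2A$, Lemma 3.1 bounds the derivatives of $u$ up to order three, so $u$ extends there to $t=T_\varepsilon$ as a $C^2$ function. The two regions overlap, and $u=0$ for $r\ge t+M$. This proves part (3), with
$$
x_\varepsilon=\big(T_\varepsilon+\phi(m_\varepsilon)\big)(\cos\theta_\varepsilon,\sin\theta_\varepsilon).
$$
∎
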